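\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\widehat{H}}
\title[Krull dimension in self-injective dimension one]
{The Krull dimension of a Gorenstein ring of self-injective dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
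\begin{abstract}
Let $R$ be a left and right Noetherian ring of self-injective dimension one on both sides.
We prove that the left and right Krull dimensions of $R$ are finite and equal, and that every
positive integer occurs as their common value. In the examples the classical Krull dimension
takes the same value, so it is not bounded by any function of the self-injective dimension.
The construction also gives simple hereditary Noetherian domains whose fixed rings under an
outer automorphism of prime order are not Noetherian.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{Noetherian} ring will always be Noetherian on both sides. Such a ring $R$ is
\emph{Gorenstein} if both ${}_RR$ and $R_R$ have finite injective dimension. These two dimensions
are then equal \cite[Lemma A]{Za}, and their value is the \emph{self-injective dimension} of $R$.
We write $\Kdim M$ for the Krull dimension of a module $M$ in the sense of Gabriel and Rentschler.
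The \emph{classical Krull dimension} of $R$ is the supremum of the lengths of its chains of prime
ideals. It does not exceed the Krull dimension of $R$ on either side.

For a commutative Gorenstein ring, all of these dimensions coincide by the work of Bass \cite{Ba}.
In the non-commutative case the self-injective dimension can be the larger one, as the ring of
upper triangular matrices over a field shows. Whether it can be the smaller one is an old problem.
For rings of finite global dimension it is among the test problems in \cite[Appendix]{GW}, and
for fully bounded Gorenstein rings it is studied in \cite{Br}.

\begin{question}\label{ques-1.1}
Let $R$ be a Gorenstein ring of self-injective dimension $n$.
Is the Krull dimension of $R$ at most $n$? Is this true at least for $n=1$?
\end{question}

The inequality is known in each of the following cases:
\begin{enumerate}
\item[{\rm (1)}] $R$ is Auslander--Gorenstein (see \cite{Bj,Le});
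\item[{\rm (2)}] $R$ has finite global dimension and satisfies a polynomial identity (\cite{GS});
\item[{\rm (3)}] $R$ has finite global dimension and is fully bounded (\cite{BW,Te});
\item[{\rm (4)}] $R$ is hereditary (\cite{Ch}).
\end{enumerate}
For $n=1$, condition (1) says that $R$ is \emph{QF-3}, that is, every finitely generated submodule
of the injective envelope of $R$ is torsionless. These rings were studied by Sato \cite{Sa} and
Sumioka \cite{Su}, and they include all semiprime rings of self-injective dimension one.
Recently Huang and Zhao \cite{HZ} showed that the last term of a minimal injective resolution of
any Gorenstein ring has an essential socle.

We determine all possible Krull dimensions for $n=1$. A prime ideal $P$ of $R$ will be called
\emph{non-Artinian} if the ring $R/P$ is not Artinian.

\begin{theorem}\label{thm-1.2}
{\rm (Theorems \ref{thm-3.1} and \ref{thm-3.7})}
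\begin{enumerate}
\item[{\rm (1)}] A Gorenstein ring of self-injective dimension one has only finitely many
non-Artinian prime ideals. Its left and right Krull dimensions are both equal to the largest
number of terms in a chain of such ideals.
\item[{\rm (2)}] For every field $k$ of positive characteristic and every $d\geq 1$, there is a
Gorenstein $k$-algebra of self-injective dimension one, with zero socle on both sides, whose left,
right and classical Krull dimensions are all equal to $d$. For $d\geq 2$ it is not QF-3.
\end{enumerate}
\end{theorem}

Thus the second part of Question \ref{ques-1.1} has a negative answer, and so has the first.
Moreover, no function of $n$ bounds even the classical Krull dimension. For $d\geq2$ the examples
have infinite global dimension, by case (4) above. We do not treat algebras of characteristic zero.

The examples are obtained from the following result on fixed rings.

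\begin{theorem}\label{thm-1.3}
{\rm (Proposition \ref{prop-3.3} and Theorem \ref{thm-3.5})}
Let $T$ be a non-zero algebra over a field of characteristic $p>0$. There is a simple hereditary
Noetherian domain $A$ with an outer automorphism of order $p$ whose fixed ring $Z$ satisfies:
\begin{enumerate}
\item[{\rm (1)}] the image $B$ of the trace map is the smallest non-zero ideal of $Z$, and $Z/B\cong T$;
\item[{\rm (2)}] $Z$ is right {\rm(}left{\rm)} Noetherian if and only if $T$ is.
\end{enumerate}
\end{theorem}

Non-Noetherian fixed rings of commutative Noetherian rings go back to Nagarajan \cite{Na}, and a
simple Noetherian domain with a non-surjective trace map was given by Zalesskii and Neroslavskii
\cite{ZN}. Our ring $A$ is a universal localization of a free algebra. The idea of reaching a
Noetherian domain by inverting only some of the full matrices over a free algebra is due to Cohn
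and Schofield \cite{CS}. Here we invert the matrices whose cokernels are irreducible in a suitable
sense and are moved by the automorphism. This is enough to make $A$ Noetherian, and it leaves the
Tate cohomology unchanged. The final step is a trivial extension, whose injective dimension is
computed by coinduction as in \cite{FGR}. Shaul \cite{Sh} used a step of this kind to construct a
Noetherian ring whose self-injective dimension is one on one side and infinite on the other.

\section{Preliminaries}\label{sec:preliminaries}

Modules are right modules unless we say otherwise. For standard facts on Noetherian rings and
Krull dimension we refer to \cite{GW}.

Let $R$ be Gorenstein of self-injective dimension at most one. For a finitely generated module $V$
on either side, put $V^*:=\Hom_R(V,R)$ and $V^\dagger:=\Ext^1_R(V,R)$. The biduality spectral
sequence \cite[Section 2]{Le} has only two columns, and gives a natural exact sequence
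\begin{equation}\label{eq-2.1}
0\to V^{\dagger\dagger}\to V\to V^{**}\to 0.
\end{equation}
The first paragraph of the next proof is the stabilization argument of \cite[Theorem 3.2]{HZ}.

\begin{lemma}\label{lem-2.1}
Let $R$ be Gorenstein of self-injective dimension at most one, and let $M$ be a non-zero finitely
generated module with zero socle. Then $M$ has a uniform submodule which embeds both in $R$ and in
$R/P$ for some non-Artinian prime ideal $P$.
\end{lemma}

\begin{proof}
We may assume that $M$ is uniform. Since $\Ext^2_R(-,R)=0$, the functor $(-)^\dagger$ takes
inclusions to surjections. The left module $M^\dagger$ is Noetherian, so we can choose
$0\neq V\subseteq M$ with $\Ker(M^\dagger\to V^\dagger)$ maximal. Then $V^\dagger\to U^\dagger$ is
bijective whenever $0\neq U\subseteq V$. By the naturality of \eqref{eq-2.1}, the submodule
$V^{\dagger\dagger}$ lies in every such $U$. It is therefore zero or simple, and hence zero.
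So $V$ embeds in a free module of finite rank. Being uniform, it embeds in $R$.

Regard $V$ as a right ideal. Choose $0\neq U\subseteq V$ whose annihilator $P$ is maximal. Then $P$
is prime, and it is the annihilator of every non-zero submodule of $U$. Let $I$ be the torsion
submodule of the right $R/P$-module $\{r\in R\mid rP=0\}$. It is a left ideal of $R$, so it is
finitely generated as such, and a single regular element of $R/P$ annihilates it. Hence
$U\cap I=0$, that is, $U$ is torsion-free over $R/P$. It follows that some non-zero submodule of
$U$ embeds in $R/P$ (see \cite[Chapter 7]{GW}). As $U$ has zero socle, $R/P$ is not Artinian.
\end{proof}

The following fact is known. We recall the argument.

\begin{lemma}\label{lem-2.2}
If $R$ is Gorenstein of self-injective dimension at most one and is QF-3, then $\Kdim R_R\leq 1$.
\end{lemma}

\begin{proof}
Let $V\subseteq W$ be finitely generated. A non-zero map $V\to R$ extends to a map from $W$ to the
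injective envelope of $R$, whose image is torsionless. So if $V^*\neq0$, then the restriction
$W^*\to V^*$ is non-zero.

Let $(M_i)$ be a descending chain of right ideals. The chain $(R/M_i)^*$ in $R^*$ is eventually
constant, and so $(M_i/M_{i+1})^*=0$ for large $i$. It remains to show that a finitely generated
module $W$ with $W^*=0$ is Artinian. All subfactors of $W$ have zero dual. Thus for a descending
chain $(W_i)$ in $W$, the modules $(W/W_i)^\dagger$ form an ascending chain in $W^\dagger$ with
factors $(W_i/W_{i+1})^\dagger$. These vanish for large $i$, and then $W_i=W_{i+1}$ by \eqref{eq-2.1}.
\end{proof}

We need four facts about a free algebra $F$ over a field, on any set of letters.
\begin{enumerate}
\item[(F1)] Submodules of free $F$-modules are free, of unique rank \cite[Chapter 2]{Co}. Hence
finitely generated submodules of finitely presented modules are finitely presented. If
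$0\to F^m\to F^n\to M\to0$ is exact, we put $\chi(M):=n-m$. This is additive on exact sequences.
\item[(F2)] The \emph{inner rank} of a matrix over $F$ is the least $r$ such that it factors through
$F^r$. It equals the rank of the matrix over the universal field of fractions of $F$
\cite[Section 7.5]{Co}. An $n\times n$ matrix is \emph{full} if its inner rank is $n$.
\item[(F3)] A finitely presented $F$-module $X$ is called \emph{torsion} if $\chi(X)=0$ and
$\chi(X')\geq0$ for all finitely generated $X'\subseteq X$. The torsion modules are the modules
$X_a:=F^n/aF^n$ with $a$ full. They are closed under kernels, cokernels and extensions, and form an
abelian category in which each object has finite length. The functor $\Ext^1_F(-,F)$ is a duality
onto the category of left torsion modules, and sends $X_a$ to $F^n/F^na$ \cite[Section 3.2]{Co}.
\item[(F4)] Let $F_1$ and $F_2$ be the subalgebras generated by two complementary sets of letters,
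and let $M$ be an $F_1$-module. Every submodule of $M\otimes_{F_1}F$ is isomorphic to
$(Y_1\otimes_{F_1}F)\oplus(Y_2\otimes_{F_2}F)$ for some $F_i$-modules $Y_i$, and $Y_i$ embeds in
$Y_i\otimes_{F_i}F$ \cite[Proposition 2.1 and Theorem 2.2]{Be}.
\end{enumerate}
The simple objects of the category in (F3) will be called \emph{minimal} torsion modules. A finitely
presented quotient of a torsion module has $\chi\leq0$. In particular, a torsion module has no
non-zero map to a free module.

From now on $k$ is a field of characteristic $p>0$, $T$ is a non-zero $k$-algebra, and
$G=\langle g\rangle$ is a group of order $p$. In $kG$ put
$$t:=g-1\quad\text{and}\quad \tr:=1+g+\cdots+g^{p-1}=t^{p-1}.$$
For a $kG$-module $N$, let $\HH(N):=N^G/\tr N$ be its Tate cohomology in degree zero. This functor
is half exact and vanishes on free modules. Since $kG=k[t]/(t^p)$, a module $N$ is free if and only
if the kernel of $\tr$ on $N$ is $tN$. If $G$ acts on an algebra $N$, then $\tr N$ is an ideal of
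$N^G$, and $\HH(N)$ is an algebra.

\begin{lemma}\label{lem-2.3}
There is a free $k$-algebra $F$ with an action of $G$ such that:
\begin{enumerate}
\item[{\rm (1)}] the letters of $F$ include a family $u_{i,j}$ $(i\in\mathbb N$, $j\in\mathbb Z/p)$
with $g(u_{i,j})=u_{i,j+1}$, and the other letters generate a $G$-stable subalgebra $F_0$;
\item[{\rm (2)}] $F$ has a well-ordered free generating set $\mathcal X$ such that, for
$x\in\mathcal X$, the element $t(x)$ lies in the subalgebra generated by the predecessors of $x$;
\item[{\rm (3)}] $F$ is the direct sum of a trivial and a free $kG$-module, and $\HH(F)\cong T$ as algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the free algebra on letters $x_s$ $(s\in T)$, with trivial action, and with the
homomorphism $\phi$ onto $T$ given by $\phi(x_s)=s$. For each element $z$ of this algebra with
$\phi(z)=0$ and $\tr(z)=0$, adjoin a letter $y_z$, and put $g(y_z):=y_z+z$ and $\phi(y_z):=0$.
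Then $g^p(y_z)=y_z+\tr(z)=y_z$, and $\phi g=\phi$ still holds. Repeat this step countably many
times, and let $F_0$ be the union. Every element of $\Ker\phi$ with zero trace lies in
$t(\Ker\phi)$, so $\Ker\phi$ is a free $kG$-module. It has a complement in $F_0$ contained in the
span of the $x_s$. Hence $F_0$ satisfies (3).

Now adjoin the letters $u_{i,j}$ to obtain $F$. Sorting words by their first letter outside $F_0$ gives
$$F=F_0\oplus\bigoplus_{i,j}F_0u_{i,j}F.$$
The group $G$ permutes the summands other than $F_0$ freely, so $F$ satisfies (3). For (2), order
the letters of $F_0$ by the stage at which they were adjoined, and follow them, for each $i$ in
turn, by $t^{p-1}u_{i,0},\dots,tu_{i,0},u_{i,0}$.
\end{proof}

We fix such an algebra $F$. The group $G$ acts on the isomorphism classes of torsion modules by
$X_a^g:=X_{g(a)}$. Note that there is a $g$-semilinear bijection $X\to X^g$. Let $\Sigma$ be a set
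of representatives for the minimal torsion modules $X$ with $X^g\not\cong X$. Since $p$ is prime,
$G$ acts freely on $\Sigma$. Let $\mathcal E$ be the category of torsion modules all of whose
composition factors, in the sense of (F3), belong to $\Sigma$.

Let $A$ be the universal localization of $F$ at the full matrices $a$ with $X_a\in\Sigma$. The action
of $G$ extends to $A$. The $A$-modules are exactly the $F$-modules $N$ with
\begin{equation}\label{eq-2.2}
\Hom_F(X,N)=0=\Ext^1_F(X,N)\quad\text{for all }X\in\Sigma,
\end{equation}
and every $F$-linear map between $A$-modules is $A$-linear (see \cite[Section 2]{Sc}). By the
duality in (F3), the use of left modules would lead to the same set of matrices. So everything
that we prove about $A$ also holds with left and right interchanged. We put
$$Z:=A^G\quad\text{and}\quad B:=\tr A.$$
Finally, let $\Omega$ be the kernel of the multiplication map $A\otimes_kA\to A$, and let
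$da:=a\otimes1-1\otimes a$.

\begin{lemma}\label{lem-2.4}
The following statements hold.
\begin{enumerate}
\item[{\rm (1)}] The map $F\to A$ is injective, and $A/F$ is a free $kG$-module. Consequently $A$ is
the direct sum of a trivial and a free $kG$-module, and $Z/B\cong T$.
\item[{\rm (2)}] $A$ is the directed union of a family $\mathcal L$ of right $F$-submodules
$L\supseteq F$ with $L/F\in\mathcal E$.
\item[{\rm (3)}] $\Omega$ is the free $A$-bimodule on the elements $dx$, where $x$ runs over any free
generating set of $F$. In particular, $A$ is hereditary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $L_0:=F$. Given $L_m$, choose for each $X\in\Sigma$ a basis $I_X$ of $\Ext^1_F(X,L_m)$ over
the division ring $\End_F(X)$, and let
$$0\to L_m\to L_{m+1}\to\bigoplus_{X\in\Sigma}X^{(I_X)}\to0$$
be the extension with these components. For each $X\in\Sigma$ the connecting map
\begin{equation}\label{eq-2.3}
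\Hom_F(X,L_{m+1}/L_m)\to\Ext^1_F(X,L_m)
\end{equation}
is bijective. It follows by induction that $\Hom_F(X,L_m)=0$ for all $m$, and the maps
$\Ext^1_F(X,L_m)\to\Ext^1_F(X,L_{m+1})$ are zero. Thus $L_\infty:=\bigcup_mL_m$ satisfies
\eqref{eq-2.2}. For any $A$-module $N$, the restriction maps $\Hom_F(L_{m+1},N)\to\Hom_F(L_m,N)$ are
bijective, and hence so is $\Hom_F(L_\infty,N)\to\Hom_F(F,N)$. The map $F\to A$ has the same
universal property, so we may identify $L_\infty$ with $A$.

By \eqref{eq-2.2} we have $\Hom_F(X,A/L_m)\cong\Ext^1_F(X,L_m)$. Comparing this with
\eqref{eq-2.3}, we see that the summand $X^{(I_X)}$ of $L_{m+1}/L_m$ is the sum of the images of all
maps $X\to A/L_m$. So if $L_m$ is $G$-stable, then $g$ carries the summand belonging to $X$ onto the
summand belonging to $X^g$. By induction all $L_m$ are $G$-stable, and each $L_{m+1}/L_m$ is a
direct sum of subspaces that are permuted freely by $G$. Hence $A/F$ is a free $kG$-module. The last
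assertion now follows from Lemma \ref{lem-2.3}(3).

(2) This is \cite[Theorem 2.6]{Sc}, applied to the module $F$.

(3) Let $M$ be an $A$-bimodule. A $k$-derivation $F\to M$ is the same as a homomorphism
$F\to A\ltimes M$ lifting $F\to A$. A matrix over $A\ltimes M$ is invertible if its image over $A$ is.
So every derivation $F\to M$ extends uniquely to $A$, and a derivation $A\to M$ may be prescribed
arbitrarily on free generators of $F$. Since $d:A\to\Omega$ is the universal derivation, the first
assertion follows. For any $A$-module $N$, the sequence
\begin{equation}\label{eq-2.4}
0\to N\otimes_A\Omega\to N\otimes_kA\to N\to0
\end{equation}
is then a free resolution.
\end{proof}

\section{Main results}

We begin with the restrictions that hold for all rings of self-injective dimension one.

\begin{theorem}\label{thm-3.1}
Let $R$ be Gorenstein of self-injective dimension at most one. Then $R$ has only finitely many
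non-Artinian prime ideals, and both $\Kdim R_R$ and $\Kdim{}_RR$ are equal to the largest number of
terms in a chain of such ideals.
\end{theorem}

\begin{proof}
Let $P$ be a non-Artinian prime ideal. Then $R/P$ has zero socle. By Lemma \ref{lem-2.1}, some
uniform right ideal of $R/P$ embeds in $R$. So $P$ is an associated prime of $R_R$, and there are
only finitely many of these.

Let $\ell(P)$ be the largest number of terms in a chain of non-Artinian prime ideals whose least
term is $P$. We prove that $\Kdim R/P=\ell(P)$ by induction on $\ell(P)$. We have $\Kdim R/P\geq1$,
and $\Kdim R/P>\Kdim R/P'$ for all prime ideals $P'\supsetneq P$. Thus $\Kdim R/P\geq\ell(P)$.

Let $M$ be a finitely generated module which is torsion over the prime ring $R/P$. By
Lemma \ref{lem-2.1} and the ascending chain condition, $M$ has a finite filtration in which each
factor is simple or is a non-zero right ideal of $R/P'$ for a non-Artinian prime ideal $P'$. In the
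second case $P'\supseteq P$, and $P'\neq P$ because $M$ is torsion. So $\Kdim M\leq\ell(P)-1$ by
induction. Every proper quotient of a uniform right ideal $U$ of $R/P$ is torsion, and hence
$\Kdim U\leq\ell(P)$. Since $R/P$ embeds in a finite direct sum of uniform right ideals, we obtain
$\Kdim R/P\leq\ell(P)$.

Finally, $\Kdim R_R$ is the maximum of $\Kdim R/P$ over all prime ideals $P$. The same argument
applies on the left.
\end{proof}

We return to the algebra $A$. The next result is the main step in proving that it is Noetherian.

\begin{proposition}\label{prop-3.2}
Let $N$ be an $A$-module. The kernel of any $F$-linear map $F^n\to N$ has rank at most $n$. Hence
every finitely generated $F$-submodule $M$ of $N$ is finitely presented, and $\chi(M)\geq0$.
\end{proposition}

\begin{proof}
Suppose that $f:F^n\to N$ is a counterexample with $n$ minimal. The free module $K:=\Ker f$ has a
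direct summand $K_0$ of rank $n+1$. Let $a$ be an $n\times(n+1)$ matrix whose columns
$a_0,\dots,a_n$ form a basis of $K_0$. If $a$ had inner rank less than $n$, then $K_0$ would lie in a
free submodule $P$ of $F^n$ of rank less than $n$. It would be a direct summand of $K\cap P$, and
$f|_P$ would be a smaller counterexample. So $a$ has inner rank $n$.

Choose $n+1$ indices $i$ such that none of the letters $u_{i,j}$ occurs in $a$. Denote the
corresponding letters $u_{i,0}$ by $v_0,\dots,v_n$, and put $w_s:=g(v_s)$. Let $b$ be the square
matrix obtained by adding the row $(v_0,\dots,v_n)$ to $a$. By (F2), adding a suitable row of scalars
to $a$ gives a full matrix. That matrix is the image of $b$ under an endomorphism of $F$, so $b$ is
full. Therefore
$$X:=X_b=(F^n\oplus eF)\Big/\sum_{s=0}^n(a_s+ev_s)F$$
is a torsion module, where $e$ denotes the last basis vector. Since the $a_s$ are independent, there
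is an exact sequence
\begin{equation}\label{eq-3.1}
0\to eF\to X\to F^n/K_0\to0.
\end{equation}
In particular, $X\neq0$. Let $Y$ be a minimal torsion submodule of $X$.

We claim that $Y\in\Sigma$. Let $F'$ be the subalgebra generated by all letters except the $v_s$.
By Lemma \ref{lem-2.3}(1), the subalgebra $F'':=g(F')$ is generated by all letters except the $w_s$.
Let $D\subseteq F$ be the span of the words that do not begin with any $v_s$. It is a free right
$F'$-module, a basis being given by the empty word and the words in $D$ that end with some $v_s$.
We have
$$F^n\oplus eF=(F^n\oplus eD)\oplus\bigoplus_{s=0}^n(a_s+ev_s)F$$
as $F'$-modules. So $X$ is free over $F'$, and hence so is $Y$. In particular, $Y$ is free over
$F_2:=k\langle w_0,\dots,w_n\rangle\subseteq F'$. Suppose that $Y\cong Y^g$. Then $Y$ is also free
over $F''$. The entries of $b$ lie in $F''$, so $X$ is induced from an $F''$-module, and (F4) gives
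$$Y\cong(Y_1\otimes_{F''}F)\oplus(Y_2\otimes_{F_2}F).$$
Here $Y_1$ is an $F''$-submodule of $Y$ and $Y_2$ is an $F_2$-submodule of $Y$, so both are free.
Then $Y$ is a free $F$-module, which is impossible. This proves the claim.

By \eqref{eq-3.1}, the image $K_1/K_0$ of $Y$ in $F^n/K_0$ is non-zero. It is a finitely presented
quotient of $Y$, so $\chi(K_1/K_0)\leq0$, and $K_1$ has rank at most $n+1$. On the other hand,
$\Hom_F(Y,N)=0$ by \eqref{eq-2.2}, and so $K_1\subseteq K$. Thus $K_0$ is a proper direct summand of
$K_1$, and $K_1$ has rank greater than $n+1$. This contradiction completes the proof.
\end{proof}

\begin{proposition}\label{prop-3.3}
The algebra $A$ is a simple hereditary Noetherian domain, and the non-trivial elements of $G$ act on
it by outer automorphisms. Moreover, $A$ is the only non-zero right ideal $N$ of $A$ with $ZN\subseteq N$.
\end{proposition}

\begin{proof}
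Let $J$ be a right ideal of $A$. For $L\in\mathcal L$, the module $L/(J\cap L)$ embeds in $A/J$. By
Proposition \ref{prop-3.2} it is finitely presented with $\chi\geq0$, so $J\cap L$ is finitely
generated. Choose $L$ so that $\chi(L/(J\cap L))$ is as small as possible. Let
$L\subseteq L'\in\mathcal L$. Then $L'/L\in\mathcal E$, and there are exact sequences
$$0\to L/(J\cap L)\to L'/(J\cap L')\to C\to0,\qquad 0\to(J\cap L')/(J\cap L)\to L'/L\to C\to0.$$
The first gives $\chi(C)\geq0$ and the second gives $\chi(C)\leq0$. Thus $(J\cap L')/(J\cap L)$ is
a finitely generated submodule of $L'/L$ with $\chi=0$, and so it lies in $\mathcal E$. By
\eqref{eq-2.2}, its map to the $A$-module $A/(J\cap L)A$ is zero. As $L'$ was arbitrary, we get
$J=(J\cap L)A$. So $A$ is right Noetherian, and by symmetry it is Noetherian. It is hereditary by
Lemma \ref{lem-2.4}(3).

Next we show that $\chi(M)\geq1$ for every non-zero finitely generated $F$-submodule $M$ of $A$.
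Otherwise $M$ is torsion by Proposition \ref{prop-3.2}, and it contains a minimal torsion module $Y$.
By \eqref{eq-2.2} we have $Y\notin\Sigma$. Then $\Hom_F(Y,A/F)=0$ by Lemma \ref{lem-2.4}(2), so
$Y\subseteq F$, which is absurd. Now let $0\neq c\in A$ and $L\in\mathcal L$. Since $\chi(L)=1$ and
$cL\neq0$, the kernel of left multiplication $L\to cL$ is finitely generated and has $\chi\leq0$.
It is therefore zero, and $A$ is a domain.

For a letter $x$, let $\partial_x:A\to A\otimes_kA$ be the derivation which sends $x$ to $1\otimes1$
and all other letters to zero. It is the coefficient of $dx$ in Lemma \ref{lem-2.4}(3). So for each
$c\in A$ we have $\partial_x(c)=0$ for all but finitely many $x$.

Let $N=c_1A+\cdots+c_rA$ with $c_1\neq0$ and $ZN\subseteq N$. Choose $u=u_{i,0}$ with
$\partial_u(c_s)=0$ for all $s$, and write $\tr(u)c_1=\sum_sc_sf_s$ with $f_s\in A$. Applying
$\partial_u$ gives
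$$1\otimes c_1=\sum_sc_s\partial_u(f_s)\in N\otimes_kA.$$
Hence $1\in N$. In particular, $A$ is simple.

Finally, suppose that $0<j<p$ and that $g^j$ is conjugation by a unit $c$. Choose $u=u_{i,0}$ with
$\partial_u(c)=0$. Applying $\partial_u$ to the equation $u_{i,j}c=cu$ gives $0=c\otimes1$, a
contradiction.
\end{proof}

An \emph{equivariant module} is an $A$-module $N$ with an action of $G$ such that $g(ya)=g(y)g(a)$
for $y\in N$ and $a\in A$. For such a module, $N^G$ is a $Z$-module and $N^GB\subseteq\tr N$. We call
$N$ \emph{triangular} if it is free over $A$ with a well-ordered basis $(e_\alpha)$ such that
$$t(e_\alpha)\in\sum_{\beta<\alpha}e_\beta A\quad\text{for all }\alpha.$$
An extension of two triangular modules is triangular.

\begin{lemma}\label{lem-3.4}
Every $G$-stable right ideal $N$ of $A$ is, as an equivariant module, a direct summand of a
triangular module.
\end{lemma}

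\begin{proof}
Put $P:=N\otimes_kA$ and $P':=N\otimes_A\Omega$, with the diagonal actions of $G$. Then
\eqref{eq-2.4} is an exact sequence of equivariant modules. Choose a well-ordered $k$-basis
$(y_\alpha)$ of $N$ adapted to the filtration by the kernels of $t,t^2,\dots,t^p$. The basis
$(y_\alpha\otimes1)$ shows that $P$ is triangular. For $x\in\mathcal X$, Lemma \ref{lem-2.3}(2) gives
$$g(dx)-dx=d(t(x))\in\sum_{x'<x}A\,dx'\,A.$$
So the basis $(y_\alpha\otimes dx)$, ordered first by $x$ and then by $\alpha$, shows that $P'$ is
triangular.

Let $A$ act on $P'\otimes_kkG$ through the first factor, and let $G$ act diagonally. Push out
\eqref{eq-2.4} along the map $P'\to P'\otimes_kkG$ given by $y\mapsto y\otimes\tr$. We obtain an
equivariant module $Y$ and exact sequences
$$0\to P\to Y\to P'\otimes_k(kG/k\tr)\to0,\qquad 0\to P'\otimes_kkG\to Y\to N\to0.$$
The module $P'\otimes_k(kG/k\tr)$ is an iterated extension of copies of $P'$, so $Y$ is triangular.
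Since $A$ is hereditary, $N$ is projective, and the second sequence has an $A$-linear retraction
$\rho$. Let $\pi$ be the projection of $P'\otimes_kkG$ onto $P'\otimes1$. Then
$\sum_{h\in G}h\pi h^{-1}$ is the identity, and so $\sum_{h\in G}h\pi\rho h^{-1}$ is an equivariant
retraction.
\end{proof}

We can now describe the fixed ring.

\begin{theorem}\label{thm-3.5}
The ideal $B$ is the smallest non-zero ideal of the domain $Z$, and $Z/B\cong T$. The ring $Z$ is
right {\rm(}left{\rm)} Noetherian if and only if $T$ is.
\end{theorem}

\begin{proof}
We know that $Z/B\cong T$, and $B\neq0$ since $\tr(u_{i,0})\neq0$. For any right ideal $J$ of $Z$, the
right ideal $N:=JA$ of $A$ is $G$-stable, and
\begin{equation}\label{eq-3.2}
N^GB\subseteq\tr N=JB\subseteq J\subseteq N^G.
\end{equation}
If $J$ is a non-zero two-sided ideal, then $N=A$ by Proposition \ref{prop-3.3}, and so $B\subseteq J$.

If $Z$ is right Noetherian, then so is its quotient $T$. Conversely, let $T$ be right Noetherian, and
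let $(J_i)$ be an ascending chain of right ideals of $Z$. Since $A$ is Noetherian, $N:=J_iA$ is
independent of $i$ for large $i$. By \eqref{eq-3.2}, the chain then lies between $\tr N$ and $N^G$.
So it suffices to show that $\HH(N)$ is a Noetherian $Z$-module.

By Lemma \ref{lem-3.4}, $N$ is a direct summand of a triangular module with basis $(e_\alpha)$. By
induction on $\alpha$, each $e_\alpha$ belongs to a finite subset of the basis which spans a
$G$-stable submodule. As $N$ is finitely generated, it is a direct summand of a triangular module
$Y_0$ of finite rank. Now $Y_0$ has a finite equivariant filtration with factors $A$, and
$\HH(A)\cong T$ is Noetherian. Since $\HH$ is half exact, $\HH(Y_0)$ is Noetherian, and hence so is
$\HH(N)$. The left-hand statement follows by symmetry.
\end{proof}

Let $\omega:=A/tA$ be the $Z$-bimodule of coinvariants, and write $\bar a$ for the class of $a\in A$
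in $\omega$. The trace induces a surjection $\omega\to B$. Since $A$ is the direct sum of a trivial
and a free $kG$-module, the map $z\mapsto\bar z$ identifies $Z/B$ with the kernel of this surjection.
Thus we have an exact sequence of $Z$-bimodules
\begin{equation}\label{eq-3.3}
0\to T\to\omega\xrightarrow{\ \tr\ }B\to0,
\end{equation}
in which $T$ is generated by $\bar1$.

\begin{proposition}\label{prop-3.6}
Let $n\geq1$, and suppose that $T$ is Gorenstein of self-injective dimension at most $n$. Then the
trivial extension $R:=Z\ltimes\omega$ is Gorenstein of self-injective dimension at most $n$.
\end{proposition}

\begin{proof}
The skew group ring of $G$ over $A$ is simple, because $A$ is simple and the action is outer
\cite[Theorem 2.3]{Mo}. So the element $\sum_{h\in G}h$ generates it as an ideal. This gives finitely
many $x_i,y_i\in A$ such that $\sum_ix_ih(y_i)$ equals $1$ for $h=1$, and equals $0$ for all other
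$h\in G$. Consequently
\begin{equation}\label{eq-3.4}
a=\sum_ix_i\tr(y_ia)=\sum_i\tr(ax_i)y_i\quad\text{for all }a\in A.
\end{equation}
Thus $A$ is finitely generated and projective over $Z$ on both sides. The ring $Z$ is Noetherian by
Theorem \ref{thm-3.5}, and $\omega$ is finitely generated on both sides, so $R$ is Noetherian.
By symmetry it suffices to bound the injective dimension of $R_R$. We do this in four steps.

\emph{Step 1. Left multiplication gives an isomorphism $Z\cong\End_Z(\omega)$, and
$\Ext^j_Z(\omega,\omega)=0$ for $j>0$.}

Define $\theta:A\to\Hom_Z(A,\omega)$ by $\theta(a)(x):=\overline{ax}$. If $\theta(a)=0$, then
$\tr(aA)=0$, and so $a=0$ by \eqref{eq-3.4}. Since $\overline{h(c)}=\bar c$ for all $c\in A$ and
$h\in G$, we have
\begin{equation}\label{eq-3.5}
\overline{a\,h(x)}=\overline{h^{-1}(a)\,x}\quad\text{and}\quad
\overline{a\tr(x)}=\overline{\tr(a)\,x}.
\end{equation}
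Let $f\in\Hom_Z(A,\omega)$, and write $f(x_i)=\bar a_i$. By \eqref{eq-3.4} and \eqref{eq-3.5},
$$f(x)=\sum_i\overline{a_i\tr(y_ix)}=\sum_i\overline{\tr(a_i)y_ix}.$$
So $\theta$ is bijective. Apply $\Hom_Z(-,\omega)$ to the projective resolution
$$0\to Z\to A\xrightarrow{\ t\ }A\to\omega\to0.$$
By \eqref{eq-3.5}, the result is identified through $\theta$ with the complex
$$A\xrightarrow{\ g^{-1}-1\ }A\longrightarrow\omega,$$
whose last map is $a\mapsto\bar a$. Its cohomology is $Z$ in degree zero, and vanishes in the other
degrees.

\emph{Step 2. We have $\Ext^j_Z(M,\omega)\cong\Ext^j_T(M,T)$ for all $T$-modules $M$ and all $j$.}

Since $B$ is a non-zero ideal of a domain, \eqref{eq-3.3} shows that the submodule of $\omega$
annihilated by $B$ is $T$. That is, $\Hom_Z(T,\omega)=T$. Apply $\Hom_Z(-,\omega)$ to \eqref{eq-3.3}.
By Step 1, the restriction $\End_Z(\omega)\to\Hom_Z(T,\omega)$ is the canonical surjection $Z\to T$.
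Hence
$$\Hom_Z(B,\omega)\cong B,\qquad\Ext^1_Z(B,\omega)=0,\qquad
\Ext^{j+1}_Z(B,\omega)\cong\Ext^j_Z(T,\omega)\quad(j\geq1).$$
Now apply $\Hom_Z(-,\omega)$ to $0\to B\to Z\to T\to0$. By \eqref{eq-3.5}, the restriction
$\omega=\Hom_Z(Z,\omega)\to\Hom_Z(B,\omega)\cong B$ is the trace, which is surjective. Hence
$$\Ext^1_Z(T,\omega)=0,\qquad\Ext^{j+1}_Z(T,\omega)\cong\Ext^j_Z(B,\omega)\quad(j\geq1).$$
It follows that $\Ext^j_Z(T,\omega)$ vanishes for $j=1,2$ and has period two for $j\geq1$. So it
vanishes for all $j>0$. Therefore $\Hom_Z(T,-)$ takes an injective resolution of $\omega_Z$ to an
injective resolution of $T_T$, and the assertion follows.

\emph{Step 3. The module $\omega_Z$ has injective dimension at most $n$.}

By Step 2, $\Ext^{n+1}_Z(-,\omega)$ vanishes on $T$-modules. So for $Z$-modules $V'\subseteq V$ with
$VB\subseteq V'$, we have
\begin{equation}\label{eq-3.6}
\Ext^n_Z(V,\omega)=0\ \Longrightarrow\ \Ext^n_Z(V',\omega)=0.
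\end{equation}
Let $Y$ be triangular with basis $(e_\alpha)$, and put $Y_\alpha:=\sum_{\beta<\alpha}e_\beta A$. The
modules $Y_\alpha^G$ form a continuous chain with union $Y^G$. Taking the coefficient of $e_\alpha$
embeds $Y_{\alpha+1}^G/Y_\alpha^G$ in $Z$. The image contains $B$, since
$\tr(e_\alpha a)\equiv e_\alpha\tr(a)$ modulo $Y_\alpha$. As $n\geq1$, we may apply \eqref{eq-3.6}
with $V=Z$, and get $\Ext^n_Z(Y_{\alpha+1}^G/Y_\alpha^G,\omega)=0$. By Eklof's lemma \cite{Ek} and
dimension shifting, $\Ext^n_Z(Y^G,\omega)=0$.

Let $J$ be a right ideal of $Z$, and put $N:=JA$. By Lemma \ref{lem-3.4} and the previous paragraph,
$\Ext^n_Z(N^G,\omega)=0$. Then $\Ext^n_Z(J,\omega)=0$ by \eqref{eq-3.2} and \eqref{eq-3.6}. So
$\Ext^{n+1}_Z(Z/J,\omega)=0$ for all $J$, and Baer's criterion gives the assertion.

\emph{Step 4. The module $R_R$ has injective dimension at most $n$.}

Let $q:R\to\omega$ be the projection. By Step 1, the map
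$$R\to\Hom_Z(R,\omega),\qquad r\mapsto(x\mapsto q(rx)),$$
is an isomorphism of right $R$-modules, and $\Ext^j_Z(R,\omega)=0$ for $j>0$. So $\Hom_Z(R,-)$ takes an
injective resolution of $\omega_Z$ of length at most $n$ to an injective resolution of $R_R$.
\end{proof}

Iterating this construction gives the examples.

\begin{theorem}\label{thm-3.7}
Let $k$ be a field of positive characteristic. For every $d\geq1$ there is a Gorenstein $k$-algebra
$R_d$ of self-injective dimension one, with zero socle on both sides, whose left, right and classical
Krull dimensions are equal to $d$. If $d\geq2$, then $R_d$ is not QF-3.
\end{theorem}

\begin{proof}
Put $R_1:=k[x]$. Given $R_d$, carry out the construction with $T=R_d$, and put
$R_{d+1}:=Z\ltimes\omega$. By Proposition \ref{prop-3.6}, each $R_d$ is Gorenstein of self-injective
dimension at most one.

The ideal $\omega$ of $R_{d+1}$ has square zero, so $R_{d+1}$ and $Z$ have the same prime factor rings.
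By Theorem \ref{thm-3.5}, the prime ideals of $Z$ are the zero ideal and the preimages of the prime
ideals of $R_d$. The domain $Z$ has the non-zero proper ideal $B$, so it is not Artinian and has zero
socle. By induction, $R_d$ has classical Krull dimension $d$, and its non-Artinian prime ideals form
a chain with $d$ terms. By Theorem \ref{thm-3.1}, its Krull dimension is $d$ on both sides. In
particular, $R_d$ is not Artinian, and hence not self-injective.

By \eqref{eq-3.3}, the ring $R_{d+1}$ has a chain of ideals with factors $R_d$, $B$ and $Z$. By
induction each factor has zero socle on both sides, and so has $R_{d+1}$. The last assertion follows
from Lemma \ref{lem-2.2}.
\end{proof}

\end{document}
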